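# Sharp conditions for the moments of a ratio, with application to regression estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a randomly weighted mean converges in $\mathbb L^p$ at the rate $n^{-1/2}$. For independent observations we give an asymptotic equivalent of the $p$th moment of the error, and a necessary and sufficient condition for this rate. The rate can hold when neither the numerator nor the denominator belongs to $\mathbb L^p$. For strongly mixing observations we find the exact worst-case rate in terms of the mixing and tail exponents. These results improve the theorem of Doukhan and Lang [*Bernoulli* **15** (2009) 1259–1286] and its later refinements in importance sampling. We also obtain a sharp mixing condition for the pointwise $\mathbb L^p$-risk of the Nadaraya–Watson estimator.

## 1. Introduction

Many estimators are averages with random weights. Given identically distributed pairs $(U_i,V_i)$ with $U_i\ge0$, whose law may depend on $n$, set

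$$\widehat R_n=\frac{\widehat N_n}{\widehat D_n},\qquad \widehat N_n=\frac1n\sum_{i=1}^nU_iV_i,\qquad \widehat D_n=\frac1n\sum_{i=1}^nU_i,$$

with $0/0=0$. Three cases are standard:

- In self-normalized importance sampling, $U_i$ is a likelihood ratio and $V_i$ is a value of the integrand.
- With censored data, $U_i\in\{0,1\}$ records whether $V_i$ was observed.
- In kernel regression, $U_i=h^{-d}K((X_i-x)/h)$ and $V_i=Y_i$.

We always assume that $D=\mathbb EU_1\in(0,\infty)$ and $\mathbb E|U_1V_1|<\infty$. With $N=\mathbb EU_1V_1$ and $R=N/D$, the quantity to be evaluated in $\mathbb L^p$ is $\Delta_n=\widehat R_n-R$.

Building on Collomb [2], Doukhan and Lang [6, Theorem 1] proved that a stationary sequence satisfies $\|\Delta_n\|_p=O(n^{-1/2})$ if, for some $q>p$,

$$\|\widehat D_n-D\|_q=O(n^{-1/2}),\qquad\|\widehat N_n-N\|_p=O(n^{-1/2}),\tag{1}$$

and if $V_1\in\mathbb L^{p(q+2)/(q-p)}$ and $U_1V_1\in\mathbb L^{pq/(q-p)}$. Agapiou *et al.* [1, Theorem 2.3] brought this approach to importance sampling. The best bound of this type known to us for independent data is that of Deligiannidis, Jacob, Khribch and Wang [5, Theorem 2.2]. They obtain the rate for $U_1\in\mathbb L^q$, $V_1\in\mathbb L^s$ and $2\le p\le qs/(q+s+2)$. Related asymptotics for ratios of sample means appear in the appendix of Daudel and Roueff [3].

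The bounds of [1, 5, 6] control the numerator and the denominator separately. This is wasteful for two reasons. A large weight inflates both at once, and a sum of non-negative weights is rarely small, however heavy their tails. Using both facts leads to the exact conditions. For $p>2$, $U_1\in\mathbb L^q$ and $V_1\in\mathbb L^s$, they compare with the earlier ones as follows.

| Dependence | Earlier sufficient condition | Sharp condition |
|---|---|---|
| i.i.d. | $\frac ps+\frac pq+\frac{2p}{qs}\le1$, from [5] | $\frac ps+\frac{p+2}{2q}\le1$ |
| strong mixing, $\alpha_k=O(k^{-a})$ | $\frac p{2a}+\frac ps+\frac pq+\frac p{as}+\frac{2p}{qs}<1$ and $U_1V_1\in\mathbb L^{p(s+2)/(p+2)}$, from [6] | $\frac p{2a}+\frac ps+\max\{\frac{p+2}{2q},\frac p{as}\}\le1$ |

In the independent case we go further and characterize the individual laws for which the rate holds.

Section 2 contains two general lemmas. Section 3 treats weighted sums, under independence and then under strong mixing. Section 4 deals with regression. All proofs, including the counterexamples, are in Section 5.

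## 2. Main lemmas

Write $W_i=V_i-R$ and $\xi_i=U_iW_i$, so that $\mathbb E\xi_i=0$. The quantile function of a variable $X$ is $Q_X(t)=\inf\{y\ge0:\mathbb P(|X|>y)\le t\}$. For a stationary sequence, $\alpha_k$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over events $A$ depending on the indices $i\le0$ and $B$ depending on the indices $i\ge k$.

**Lemma 1.** *Let $\delta,M>0$ and $\pi_n=\mathbb P(\widehat D_n<\delta)$. For $p\ge1$,*

$$\mathbb E\big[|\Delta_n|^p;\widehat D_n\ge\delta\big]\le2^{p-1}\bigg\{\mathbb E\Big(\frac{|\sum_{i=1}^n\xi_i|}{n\delta}\wedge M\Big)^p+\frac1\delta\,\mathbb E\big[U_1(|W_1|-M)_+^p\big]\bigg\}.\tag{2}$$

*For $p>0$, if $Q$ is the quantile function of $W_1\mathbb 1\{U_1>0\}$,*

$$\mathbb E\big[|\Delta_n|^p;\widehat D_n<\delta\big]\le|R|^p\pi_n+\int_0^{\pi_n}Q(t/n)^p\,dt.\tag{3}$$

**Lemma 2.** *Let $(U_i)$ be stationary and non-negative. For integers $k\ge1$ and $n\ge2k$, set $\ell=\lfloor n/(2k)\rfloor$. Then, for $z>0$,*

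$$\mathbb P\Big(\widehat D_n<\frac z{4k}\Big)\le\mathbb P\Big(\frac1\ell\sum_{i=1}^\ell U_i<z\Big)^k+k\alpha_\ell.$$

*Remarks.*

- Inequality (2) needs no assumption on the dependence. It involves only a truncated moment of $\sum\xi_i$, and its last term contains $U_1$ to the first power.
- Inequality (3) rests on the fact, already used in [6], that $\widehat R_n$ is a convex combination of the $V_i$.
- Lemma 2 is a classical blocking argument. It allows $\pi_n$ to be controlled by a variance bound alone.

## 3. Weighted sums

In this section $(U_i,V_i)_{i\in\mathbb Z}$ is a stationary sequence that does not depend on $n$. We first settle what can be deduced from (1).

**Proposition 1.** *Let $0<p<q<\infty$ and $s_*=p(q+2)/(q-p)$. If (1) holds and $V_1\in\mathbb L^{s_*}$, then $\|\Delta_n\|_p=O(n^{-1/2})$. For $p\ge2$, the exponent $s_*$ cannot be lowered, even for bounded positive weights.*

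Thus the hypothesis on $U_1V_1$ in [6, Theorem 1] can be dropped, as was known from [5] for independent data. Any gain on $s_*$ requires more information than (1).

### 3.1. Independent case

Let $\mu_p$ be the $p$th absolute moment of the standard normal law, and let $\sigma^2=\mathbb E\xi_1^2/D^2$. We leave aside the trivial case $\sigma=0$, where $\Delta_n=-R\,\mathbb 1\{\widehat D_n=0\}$. Consider the conditions

(F) $\widehat R_{n_0}\in\mathbb L^p$ for some $n_0\ge1$;

(T) $\mathbb E\big[|V_1-R|^p;\,U_1>t\big]=O(t^{-1-p/2})$ as $t\to\infty$.

**Theorem 1.** *Let $(U_i,V_i)$ be i.i.d. and $p\ge1$.*

*(i) If $\sigma<\infty$ and* (F) *holds, then, as $n\to\infty$,*

$$\mathbb E|\Delta_n|^p\sim\frac{\mu_p\sigma^p}{n^{p/2}}+\mathbb 1\{p>2\}\;n\,\mathbb E\left|\frac{U_1(V_1-R)}{nD+U_1}\right|^p.\tag{4}$$

*(ii) We have $\limsup_n\sqrt n\|\Delta_n\|_p<\infty$ if and only if $\sigma<\infty$,* (F) *holds and, when $p>2$,* (T) *holds.*

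*(iii) We have $n^{p/2}\mathbb E|\Delta_n|^p\to\mu_p\sigma^p<\infty$ if and only if the same conditions hold with $o$ in place of $O$ in* (T).

**Corollary 1.** *Let $p\ge2$ and $q,s\in(1,\infty]$ with $1/q+1/s<1$. The bound $\|\Delta_n\|_p=O(n^{-1/2})$ holds for all i.i.d. sequences with $U_1\in\mathbb L^q$ and $V_1\in\mathbb L^s$ if and only if*

$$\frac ps+\frac{p+2}{2q}\le1.\tag{5}$$

*In that case $n^{p/2}\mathbb E|\Delta_n|^p\to\mu_p\sigma^p$.*

*Remarks.*

- Condition (F) holds if $V_1\in\mathbb L^p$. Jonsson [8] showed that the analogous condition governs the convergence of moments of Student's statistic. Here the additional obstruction (T) appears when $p>2$.
- If $\sigma<\infty$, the mean squared error is either infinite for every $n$ or equivalent to $\sigma^2/n$.
- For bounded $V_1$, condition (5) reads $p\le2q-2$, whereas [5] requires $p\le q$.
- Both terms in (4) can contribute. Let $\mathbb P(U_1>t)=t^{-3}$ for $t\ge1$, and let $V_1$ be an independent random sign. Neither $\widehat N_n$ nor $\widehat D_n$ has a fourth moment, yet $n^2\mathbb E\widehat R_n^4\to16/3+8/27$. The Gaussian term accounts for $16/3$ only.

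### 3.2. Strong mixing case

Let $1<a<\infty$ and $q,s\in(1,\infty]$ with $1/q+1/s<1$. Denote by $\mathcal C(a,q,s)$ the class of stationary sequences such that

$$\alpha_k=O(k^{-a}),\qquad Q_{U_1}(t)=O(t^{-1/q}),\qquad Q_{V_1}(t)=O(t^{-1/s}).$$

The last two conditions hold if $U_1\in\mathbb L^q$ and $V_1\in\mathbb L^s$. Define

$$\gamma_1=\frac{1-1/q-p/s}{1/a+1/q},\qquad\gamma_2=a-\frac{p(a+1)}s,\qquad\gamma=\min\Big\{\frac p2,\gamma_1,\gamma_2\Big\}.$$

**Theorem 2.** *Let $p\ge2$.*

*(i) If $1/a+2/q+2/s<1$ and $1/q+p/s<1$, every sequence in $\mathcal C(a,q,s)$ satisfies $\mathbb E|\Delta_n|^p=O(n^{-\gamma})$.*

*(ii) With or without these two restrictions, some sequence in $\mathcal C(a,q,s)$ with positive weights satisfies $\liminf_nn^\gamma\,\mathbb E|\Delta_n|^p>0$.*

**Corollary 2.** *Let $p>2$. The bound $\|\Delta_n\|_p=O(n^{-1/2})$ holds throughout $\mathcal C(a,q,s)$ if and only if*

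$$\frac p{2a}+\frac ps+\max\Big\{\frac{p+2}{2q},\frac p{as}\Big\}\le1.\tag{6}$$

*The same is true of the subclass where $U_1\in\mathbb L^q$ and $V_1\in\mathbb L^s$. Both statements extend to $p=2$ when $1/a+2/q+2/s\ne1$.*

*Remarks.*

- The exponent $\gamma_1$ comes from a run of large weights that carries a fixed share of the total. The exponent $\gamma_2$ comes from a long run of small weights surrounding a single large $V_i$.
- The entry for [6] in the table follows from Theorem 1 and Proposition 1 there. In our notation they require $a>q_0q/(2(q-q_0))$, where $q_0=p(s+2)/(s-p)<q$. For $p=3$ and $q=s=8$, this means $a>12$, together with $U_1V_1\in\mathbb L^6$. Condition (6) asks only for $a\ge24/5$.

## 4. Regression estimation

Let $(X_i,Y_i)_{i\in\mathbb Z}$ be stationary in $\mathbb R^d\times\mathbb R$, with regression function $r(x)=\mathbb E(Y_0|X_0=x)$. The kernel $K\ge0$ is bounded, has compact support and integral one, and is bounded away from zero near the origin. Fix $x\in\mathbb R^d$ and $\rho>0$, and take

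$$h=n^{-1/(2\rho+d)},\qquad U_i=h^{-d}K\Big(\frac{X_i-x}h\Big),\qquad V_i=Y_i.$$

Then $\widehat R_n=\widehat r(x)$ is the Nadaraya–Watson estimator, and $D=D_n$ and $R=R_n$ depend on $n$. We make the following assumptions, for some neighborhood $\mathcal O$ of $x$.

(A1) The density of $X_0$ is bounded above and away from zero on $\mathcal O$. The densities of $(X_0,X_i)$, $i\ge1$, are uniformly bounded on $\mathcal O^2$.

(A2) The function $\mathbb E(|Y_0|^s|X_0=\cdot)$ is bounded on $\mathcal O$.

(A3) $R_n-r(x)=O(h^\rho)$.

Assumption (A3) is the usual bias bound for regularity $\rho$; see [6, Proposition 4]. It does not involve the dependence.

**Theorem 3.** *Let $2\le p<s<\infty$, and suppose that*

$$(s-2)a>s+\max\{s,(s-1)d/\rho\}.\tag{7}$$

*The bound $\|\widehat r(x)-r(x)\|_p=O(n^{-\rho/(2\rho+d)})$ holds for all sequences satisfying* (A1)–(A3) *and $\alpha_k=O(k^{-a})$ if and only if*

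$$a\ge\frac d{2\rho}+\frac{ps}{2(s-p)}\qquad\text{and}\qquad a\ge\frac\rho{2\rho+d}\cdot\frac{p(s+2)}{s-p}.\tag{8}$$

*Remarks.*

- Theorem 2 and Proposition 8 of [6] together require conditional moments of order greater than $2p$. Here any order $s>p$ is allowed.
- Condition (7) does not depend on $p$. We do not claim that it is necessary, and we do not consider the uniform bounds of [6, Section 4.2].

## 5. Proofs

The letters $c$ and $C$ denote positive constants that do not depend on $n$, and $n$ is taken large. We use the Hardy–Littlewood inequality $\mathbb E|X_1\cdots X_k|\le\int_0^1Q_{X_1}\cdots Q_{X_k}$ [9, Lemma 2.1].

### 5.1. Proof of the main lemmas

**Proof of Lemma 1.** On $\{\widehat D_n>0\}$ we have $\Delta_n=\sum_iw_iW_i$, where the weights $w_i=U_i/(n\widehat D_n)$ sum to one. Write $|\Delta_n|=|\Delta_n|\wedge M+(|\Delta_n|-M)_+$. On $\{\widehat D_n\ge\delta\}$ we have $|\Delta_n|\le|\sum\xi_i|/(n\delta)$, which bounds the first part. On the same event, Jensen's inequality gives

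$$(|\Delta_n|-M)_+^p\le\sum_iw_i(|W_i|-M)_+^p\le\frac1{n\delta}\sum_iU_i(|W_i|-M)_+^p.$$

This proves (2).

If $\widehat D_n=0$, then $\Delta_n=-R$. Otherwise $|\Delta_n|\le\Gamma:=\max_{i\le n}|W_i|\mathbb 1\{U_i>0\}$. A union bound gives $Q_\Gamma(t)\le Q(t/n)$, and (3) follows from the Hardy–Littlewood inequality. □

**Proof of Lemma 2.** Since $\ell\ge n/(4k)$, the event on the left implies $\sum_{i\le n}U_i<\ell z$. Each of the $k$ blocks $\{2j\ell+1,\dots,(2j+1)\ell\}$, $0\le j<k$, then has a sum less than $\ell z$. The blocks are at least $\ell$ apart, so we may factor off these events one at a time, at a cost of $\alpha_\ell$ each. □

### 5.2. Proofs for Section 3

*A truncated moment bound*

Let $(Z_i)$ be stationary and centered, with $\alpha_k\le c_0k^{-a}$ and $Q_{Z_0}(t)\le Bt^{-1/m}$, where $a>1$ and $2<m\le\infty$. We quote two results of Rio. His covariance inequality [9, Theorem 1.1] gives

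$$|\operatorname{Cov}(Z_0,Z_k)|\le2\int_0^{2\alpha_k}Q_{Z_0}^2(t)\,dt\le CB^2k^{-a(1-2/m)}.\tag{9}$$

Let $v_n>0$ satisfy $v_n^2\ge\sum_{i,j\le n}|\operatorname{Cov}(Z_i,Z_j)|$. His Fuk–Nagaev inequality [9, Theorem 6.2 and (6.19)] gives, for $b\ge1$ and $\lambda>0$,

$$\mathbb P\Big(\Big|\sum_{i=1}^nZ_i\Big|\ge\lambda\Big)\le C\Big(\frac{v_n}\lambda\Big)^b+Cn\Big(\frac B\lambda\Big)^\kappa,\qquad\kappa=\frac{1+1/a}{1/a+1/m}.$$

Here $C$ depends only on $a,b,c_0,m$. Take $b=p+1$ and integrate against $p\lambda^{p-1}d\lambda$ over $[0,A]$, bounding the probability by one for $\lambda\le v_n$. This yields

$$\mathbb E\Big(\Big|\sum_{i=1}^nZ_i\Big|\wedge A\Big)^p\le Cv_n^p+CnB^\kappa\times\begin{cases}A^{p-\kappa},&p>\kappa,\\ v_n^{p-\kappa}\log_+(A/v_n),&p\le\kappa.\end{cases}\tag{10}$$

*A process with long runs*

Long excursions are a known way to show that mixing conditions for partial sums are sharp; see [7] and [4]. We use a variant whose mixing rate is immediate.

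Fix $a>1$. Let $(L_j)$, $(\varepsilon_j)$ and $(\zeta_j)$, $j\in\mathbb Z$, be independent i.i.d. sequences. The $\varepsilon_j$ are uniform signs, the law of $\zeta_j$ is arbitrary, and $\mathbb P(L_j=\ell)$ is proportional to $\ell^{-a-2}$ for $\ell\ge1$. Set $I_j=\{j,\dots,j+L_j-1\}$.

A site $i$ belongs to $I_i$ and, since $\mathbb EL_0<\infty$, to finitely many other intervals. Its *owner* $I_{j(i)}$ is the longest interval containing it, ties going to the leftmost. Put $\Lambda_i=L_{j(i)}$. We call $i$ *central* if $i=j(i)+\lfloor\Lambda_i/2\rfloor$, and write $\chi_i$ for the indicator of this event.

**Lemma 3.** *(a) The sequence $(\Lambda_i,\chi_i,\varepsilon_{j(i)},\zeta_i)$ is stationary, with $\alpha_k=O(k^{-a})$. Moreover, $\mathbb P(\Lambda_0=1)>0$ and $\mathbb P(\Lambda_0>t)\le Ct^{-a}$. For $\psi\ge0$ and $i\ne0$,*

$$\mathbb E\chi_0\psi(\Lambda_0)\le\mathbb E\psi(L_0),\qquad\mathbb E\chi_0\chi_i\psi(\Lambda_0)\psi(\Lambda_i)\le(\mathbb E\psi(L_0))^2.$$

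*(b) With probability at least $cn^{-a}$, the sites $1,\dots,n$ have a common owner of length in $[2n,3n]$, and one of them is central.*

*(c) Let $U_i=\phi_n(\Lambda_i,\zeta_i)\ge0$ and $V_i=\varepsilon_{j(i)}\Lambda_i^\beta$, with $\beta\ge0$. Let $\ell_n\to\infty$ with $\ell_n\le n/4$. Suppose that $\mathbb E[L_0\phi_n(L_0,\zeta_0)]\le C$, and that $\ell\phi_n(\ell,\zeta_0)\ge cn$ a.s. for $\ell\in[\ell_n,2\ell_n]$. Then, for $p\ge2$,*

$$\mathbb E|\widehat R_n|^p\ge c\,n\,\ell_n^{p\beta-a-1}.$$

**Proof.** (a) Repeat the construction on the sites $i\ge1$, using only the intervals with $j\ge1$. The new process is independent of the original one restricted to $i\le0$. The two agree on all sites $i\ge k$ unless some $I_j$ with $j\le0$ contains $k$. This has probability at most $\sum_{l\ge k}\mathbb P(L_0>l)=O(k^{-a})$, and $\alpha_k$ is at most twice that probability.

Next,

$$\mathbb P(\Lambda_0=1)=\mathbb P(L_0=1)\prod_{l\ge1}\mathbb P(L_0\le l)>0,\qquad\mathbb P(\Lambda_0>t)\le\mathbb E[L_0;L_0>t]\le Ct^{-a}.$$

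For each length, exactly one starting point places the center of the interval at a given site. Summing over lengths gives the first expectation bound. The second follows in the same way, because distinct central sites have distinct owners.

(b) Given $L_j=\ell$, the expected number of other intervals of length at least $\ell$ that meet $I_j$ is at most $2\mathbb E[L_0;L_0\ge\ell]$. Hence, for large $\ell$,

$$\mathbb P(I_j\text{ owns all its sites}\mid L_j=\ell)\ge3/4.\tag{11}$$

An interval with length in $[2n,3n]$ and center in $[1,n]$ covers $[1,n]$. There are at least $n^2$ such pairs $(j,\ell)$. The corresponding events $\{L_j=\ell,\ I_j\text{ owns all its sites}\}$ are disjoint, and each has probability at least $cn^{-a-2}$.

(c) We have $\widehat R_n=\sum_j\varepsilon_jL_j^\beta\omega_j$, where $\omega_j$ is the share of $\sum_{i=1}^nU_i$ carried by the sites that $I_j$ owns. The $\omega_j$ do not depend on the signs. For $p\ge2$ and real numbers $y_j$,

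$$\mathbb E\Big|\sum_j\varepsilon_jy_j\Big|^p\ge\Big(\sum_jy_j^2\Big)^{p/2}\ge\sum_j|y_j|^p.$$

Therefore $\mathbb E|\widehat R_n|^p\ge\sum_j\mathbb E[L_j^{p\beta}\omega_j^p]$.

Fix $1\le j\le n/2$ and condition on $L_j=\ell\in[\ell_n,2\ell_n]$, so that $I_j\subset[1,n]$. The total weight of the sites of $[1,n]$ outside $I_j$ is at most

$$\Sigma=\sum_{i=1}^n\sum_{j'\ne j}\mathbb 1\{i\in I_{j'}\}\phi_n(L_{j'},\zeta_i).$$

This variable is independent of $L_j$, and $\mathbb E\Sigma\le Cn$. By (11) and Markov's inequality, with conditional probability at least $1/2$, the interval $I_j$ owns all its sites and $\Sigma\le4Cn$. On this event $\omega_j\ge c/(c+4C)$. Summing over $j$ and $\ell$ gives the claim. □

In the examples below, $R=0$ by the symmetry of the signs. One example is used twice:

$$U_i=\chi_i+(1-\chi_i)/\Lambda_i,\qquad V_i=\chi_i\varepsilon_{j(i)}\Lambda_i^{(a+1)/s}.\tag{12}$$

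Here $0<U_i\le1$. Lemma 3(a) gives $\mathbb P(\chi_0=1,\Lambda_0>t)\le Ct^{-a-1}$, so $Q_{V_0}(t)\le Ct^{-1/s}$. On the event of Lemma 3(b) we have $\sum_{i=1}^nU_i\le3/2$, and thus $|\widehat R_n|\ge\frac23(2n)^{(a+1)/s}$. Consequently,

$$\mathbb E|\Delta_n|^p\ge cn^{-a+p(a+1)/s}=cn^{-\gamma_2}.\tag{13}$$

**Proof of Proposition 1.** Take $\delta=D/2$. On $\{\widehat D_n\ge\delta\}$,

$$\delta|\Delta_n|\le|\widehat N_n-N|+|R||\widehat D_n-D|,$$

which is $O(n^{-1/2})$ in $\mathbb L^p$. Markov's inequality gives $\pi_n\le Cn^{-q/2}$. The right side of (3) is then at most $Cn^{p/s_*}n^{-(q/2)(1-p/s_*)}=Cn^{-p/2}$.

For sharpness, let $2\le p<s<s_*$ and consider (12) with $a=q/2$. Then $V_1$ has all moments of order less than $s$. Also $\gamma_2<p/2$, so the rate fails by (13).

It remains to check (1). Apply (9) and (10) to $Z_i=U_i-D$, with $m=\infty$, $A=n$ and the exponent $q>\kappa=a+1$ in place of $p$. This gives $\mathbb E|\sum Z_i|^q\le Cn^{q/2}$. The non-zero $V_i$ carry independent signs, so Khintchine's inequality gives $\|\sum U_iV_i\|_p\le C\|\sum V_i^2\|_{p/2}^{1/2}\le C\sqrt n$. □

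**Proof of Theorem 1.** We may assume $D=1$. Put $S_n=\sum_{i=1}^nU_i$, $T_n=\sum_{i=1}^n\xi_i/S_n$ and $G=\{S_n\ge n/2\}$. Then $\Delta_n=T_n-R\,\mathbb 1\{S_n=0\}$.

*Step 1: small denominators.* Assume (F) and write $k=n_0$. For $1\le j\le k+1$, let $\Xi_j$ be the sum of $\xi_1,\dots,\xi_{k+1}$ with $\xi_j$ omitted. Since the weights are non-negative, $\|\Xi_j/S_{k+1}\|_p\le\|T_k\|_p<\infty$. The identity

$$\xi_1=\frac1k\sum_{j=1}^{k+1}\Xi_j-\Xi_1$$

shows that $\xi_1/S_{k+1}\in\mathbb L^p$. Restricting to an event $\{U_2+\dots+U_{k+1}\le t\}$ of positive probability, we get

$$\mathbb E|\xi_1/(t+U_1)|^p<\infty\tag{14}$$

for one $t>0$, and hence for all $t>0$. By exchangeability and independence,

$$\|T_n\mathbb 1_{G^c}\|_p\le n\,\|\xi_1/S_{k+1}\|_p\;\mathbb P(U_{k+2}+\dots+U_n<n/2)^{1/p}.$$

The last probability, which also bounds $\mathbb P(G^c)$, decays exponentially. To see this, apply Hoeffding's inequality to $U_i\wedge u$, where $\mathbb E(U_1\wedge u)>1/2$. So $\mathbb E[|\Delta_n|^p;G^c]$ is exponentially small.

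*Step 2: the Gaussian term.* Assume also that $\sigma<\infty$. Let $A_i=\{|\xi_i|>\sqrt n\}$ and $J=\sum_{i=1}^n\mathbb 1_{A_i}$. Then $\mathbb EJ\le\mathbb E[\xi_1^2;A_1]\to0$. Write $T_n=T_n'+T_n''$, where $T_n''=\sum_i\xi_i\mathbb 1_{A_i}/S_n$. We have

$$n\big|\mathbb E[\xi_1;A_1^c]\big|\le\sigma^2\sqrt n,\qquad n\,\mathbb E[|\xi_1|^{2p};A_1^c]\le\sigma^2n^p.$$

By Rosenthal's inequality, $\sqrt nT_n'\mathbb 1_G$ is bounded in $\mathbb L^{2p}$. Moreover, $\sqrt nT_n$ converges in law to $\mathcal N(0,\sigma^2)$, and $T_n=T_n'$ on $\{J=0\}$. Uniform integrability and the Cauchy–Schwarz inequality give

$$n^{p/2}\,\mathbb E[|T_n|^p;G,J=0]\to\mu_p\sigma^p,\qquad\|T_n'\mathbb 1_{G\cap\{J\ge1\}}\|_p=o(n^{-1/2}).\tag{15}$$

*Step 3: one large observation.* Set

$$b_n=n\,\mathbb E\Big|\frac{\xi_1}{n+U_1}\Big|^p,\qquad\tilde b_n=n\,\mathbb E\Big[\Big|\frac{\xi_1}{n+U_1}\Big|^p;A_1\Big].$$

Both are finite by (14). Let $S'=S_n-U_1$ and $J'=J-\mathbb 1_{A_1}$, which are independent of $(U_1,V_1)$. On $G$,

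$$1\wedge\frac n{S'}\le\frac{n+U_1}{S_n}\le3\wedge\Big(1\vee\frac n{S'}\Big).$$

Since $|T_n''|^p\le J^{p-1}\sum_i|\xi_i/S_n|^p\mathbb 1_{A_i}$, we obtain

$$\mathbb E[|T_n''|^p;G]\le\tilde b_n\,\mathbb E\Big[(1+J')^{p-1}\Big(3\wedge\Big(1\vee\frac n{S'}\Big)\Big)^p\Big].$$

Restricting to $\{J=1\}$ gives

$$\mathbb E[|T_n''|^p;G]\ge\tilde b_n\,\mathbb E\Big[\Big(1\wedge\frac n{S'}\Big)^p;\,J'=0,\ S'\ge n/2\Big].$$

Now $S'/n\to1$ in probability. The variable $J'$ is binomial with mean tending to zero, so all its moments tend to zero. Both factors multiplying $\tilde b_n$ therefore tend to one. Together with Step 1, (15) and Minkowski's inequality on $G\cap\{J\ge1\}$, this proves

$$\mathbb E|\Delta_n|^p\sim\mu_p\sigma^pn^{-p/2}+\tilde b_n.$$

If $p\le2$, then $\tilde b_n\le n^{-p/2}\mathbb E[\xi_1^2;A_1]=o(n^{-p/2})$. If $p>2$, dominated convergence gives

$$0\le b_n-\tilde b_n\le n^{-p/2}\,\mathbb E\big[\xi_1^2(1\wedge|\xi_1|/\sqrt n)^{p-2}\big]=o(n^{-p/2}).$$

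This proves (i).

*Step 4: the characterization.* Suppose that $\limsup\sqrt n\|\Delta_n\|_p<\infty$. Then (F) holds, and $n^{-1/2}\sum\xi_i=\widehat D_n\sqrt n\Delta_n$ is tight. Let $\varphi$ be the characteristic function of $\xi_1$. By tightness there is $t>0$ such that $|\varphi(t/\sqrt n)|^{2n}\ge1/2$ for all $n$. Hence

$$n\,\mathbb E\big[1-\cos\big(t(\xi_1-\xi_2)/\sqrt n\big)\big]\le\log2.$$

Fatou's lemma gives $\mathbb E(\xi_1-\xi_2)^2<\infty$, so $\sigma<\infty$.

Finally, let $p>2$, assume (F), and set $H(t)=\mathbb E[|W_1|^p;U_1>t]$. Then

$$2^{-p}nH(n)\le b_n\le n^{1-p}\,\mathbb E\big[|W_1|^p(U_1\wedge n)^p\big]=pn^{1-p}\int_0^nt^{p-1}H(t)\,dt,$$

and the integral is finite by (14). The function $H$ is non-increasing, and $p/2-2>-1$. It follows that $b_n=O(n^{-p/2})$ if and only if $H(t)=O(t^{-1-p/2})$, and likewise with $o$. Parts (ii) and (iii) now follow from (i). □

**Proof of Corollary 1.** Under (5) we have $s\ge p$, which gives (F). We also have $2/q+2/s\le1$, which gives $\sigma<\infty$. If $q=\infty$, then $H$ eventually vanishes. Otherwise $s>p$, and

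$$H(t)\le\|W_1\|_s^p\,\mathbb P(U_1>t)^{1-p/s}=o(t^{-q(1-p/s)}),$$

where $q(1-p/s)\ge1+p/2$. Theorem 1(iii) applies.

Suppose now that (5) fails. Take $U_1=\omega^{-u}$ and $V_1=\varepsilon\omega^{-v}$, with $\omega$ uniform on $(0,1)$ and $\varepsilon$ an independent sign. Choose $u\in[0,1/q)$ and $v\in[0,1/s)$, taking the value $0$ for an infinite exponent, so that $(1+p/2)u+pv>1$. There are three cases.

- If $p=2$, then $\sigma=\infty$.
- If $p>2$ and $u=0$, then (14) fails, and so does (F).
- If $p>2$ and $u>0$, then $H(t)\ge t^{-(1-pv)/u}$ for $t\ge1$, so (T) fails. □

**Proof of Theorem 2.** (i) Since $a>1$, inequality (9) gives $\operatorname{Var}\sum_{i=1}^\ell(U_i\wedge1)=O(\ell)$. With $z=\mathbb E(U_1\wedge1)/2$, Chebyshev's inequality gives $\mathbb P(\ell^{-1}\sum_{i=1}^\ell U_i<z)=O(1/\ell)$. Lemma 2, with a fixed $k\ge a$ and $\delta=z/(4k)$, yields $\pi_n=O(n^{-a})$. The right side of (3) is then at most

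$$Cn^{p/s}n^{-a(1-p/s)}=Cn^{-\gamma_2}.$$

To apply (2), set $\tau=n^{-1/(1/a+1/q)}$ and $M=C\tau^{-1/s}$, with $C$ so large that $\mathbb P(|W_1|>M)\le\tau$. Since $1/q+p/s<1$,

$$\mathbb E\big[U_1(|W_1|-M)_+^p\big]\le\int_0^\tau Q_{U_1}Q_{W_1}^p\le C\tau^{1-1/q-p/s}=Cn^{-\gamma_1}.$$

Let $1/m=1/q+1/s$. Then $Q_{\xi_1}(t)\le Q_{U_1}(t/2)Q_{W_1}(t/2)\le Ct^{-1/m}$. The hypothesis $1/a+2/m<1$ makes (9) summable and gives $\kappa>2$. Apply (10) with $Z_i=\xi_i$, $v_n=C\sqrt n$ and $A=n\delta M$.

If $p\le\kappa$, the first term in (2) is at most $Cn^{-p/2}(1+n^{1-\kappa/2}\log n)=O(n^{-p/2})$. If $p>\kappa$, it is at most $Cn^{-p/2}+CnM^p(nM)^{-\kappa}$. Since $n=\tau^{-1/a-1/q}$ and $nM=C\tau^{-1/a-1/m}$,

$$nM^p(nM)^{-\kappa}=C\tau^{-1/a-1/q-p/s}\,\tau^{1+1/a}=Cn^{-\gamma_1}.$$

This proves (i).

(ii) We give one example for each of the three exponents. Unit weights and i.i.d. signs give the lower bound $n^{-p/2}$. Example (12) gives $cn^{-\gamma_2}$. For $\gamma_1$, take

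$$U_i=\Lambda_i^{a/q},\qquad V_i=\varepsilon_{j(i)}\Lambda_i^{a/s}.$$

This sequence belongs to $\mathcal C(a,q,s)$ by Lemma 3(a). Since $q>1$, we have $\mathbb EL_0^{1+a/q}<\infty$. Lemma 3(c) applies with $\ell_n=n^{1/(1+a/q)}/4$ and gives

$$\mathbb E|\Delta_n|^p\ge cn\,\ell_n^{pa/s-a-1}\ge cn^{-\gamma_1}.\qquad\square$$

**Proof of Corollary 2.** Condition (6) is equivalent to $\min\{\gamma_1,\gamma_2\}\ge p/2$. It implies $1/q+p/s<1$ and $1/a+2/q+2/s\le1$, the latter strictly when $p>2$. Both directions thus follow from Theorem 2.

If (6) fails, it still fails after the finite exponents among $q$ and $s$ are slightly increased. The example given by Theorem 2(ii) for the new exponents has $U_1\in\mathbb L^q$ and $V_1\in\mathbb L^s$. □

### 5.3. Proofs for Section 4

Set $\theta=d/(2\rho)$ and $\nu=nh^d=h^{-2\rho}$, so that $h^d=\nu^{-\theta}$ and $n=\nu^{1+\theta}$. By (A3), the desired bound is equivalent to $\mathbb E|\Delta_n|^p=O(\nu^{-p/2})$. Define

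$$e_1=\nu^{-(a-\theta)(1-p/s)},\qquad e_2=\nu^{p/s}n^{-a(1-p/s)}.$$

The two conditions in (8) say respectively that $e_1\le\nu^{-p/2}$ and $e_2\le\nu^{-p/2}$.

**Proof of Theorem 3: sufficiency.** Put $K_i=K((X_i-x)/h)$ and $Z_i=K_i(Y_i-R_n)=h^d\xi_i$. By (A1) and (A2), $D_n\ge c$ and $R_n$ is bounded. Moreover, $\mathbb EZ_0^2\le Ch^d$ and $\|Z_0\|_s\le B:=Ch^{d/s}$.

For $k\ge1$ we have $\mathbb P(K_0K_k>0)\le Ch^{2d}$. Hölder's inequality and (9) then give

$$|\operatorname{Cov}(Z_0,Z_k)|\le Ch^{2d/s}\big(h^{2d}\wedge k^{-a}\big)^{1-2/s}.$$

By (7), $2/a+2/s<1$. Splitting at $k=h^{-2d/a}$ shows that the sum over $k\ge1$ is at most $Ch^{d(2-2/s-2/a)}\le Ch^d$. We may therefore take $v_n=C\sqrt\nu$.

In the same way, $|\operatorname{Cov}(K_0,K_k)|\le C(h^{2d}\wedge k^{-a})$ gives $\operatorname{Var}(\ell^{-1}\sum_{i=1}^\ell U_i)\le C/(\ell h^d)$. Apply Chebyshev's inequality and Lemma 2, with a constant $0<z\le D_n/2$ and a fixed number of blocks $k\ge a(1+\theta)$. For $\delta=z/(4k)$ we obtain $\pi_n\le C\nu^{-k}+Cn^{-a}\le Cn^{-a}$. The quantile function in (3) satisfies $Q(t)\le C(h^d/t)^{1/s}$, so the right side of (3) is at most $Ce_2$.

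In (2), take $M=\nu^{(a-\theta)/s}$. The last term is at most

$$CM^{p-s}\,\mathbb E[U_1|W_1|^s]\le CM^{p-s}=Ce_1.$$

The first term equals $(\delta\nu)^{-p}\mathbb E(|\sum Z_i|\wedge\delta\nu M)^p$. We bound it by (10), with $m=s$ and $\kappa=(a+1)/(1+a/s)$.

If $p>\kappa$, we use $\nu M/B=c\nu^{1+a/s}$ to get the bound

$$C\nu^{-p/2}+CM^pn\nu^{-a-1}=C\nu^{-p/2}+Ce_1.$$

If $p\le\kappa$, we get the bound

$$C\nu^{-p/2}\big(1+\nu^{1+\theta-\kappa(1/2+\theta/s)}\log n\big).$$

The inner exponent is negative exactly when $(s-2)a>s+2\theta(s-1)$, which holds by (7). In both cases $\mathbb E|\Delta_n|^p\le C(\nu^{-p/2}+e_1+e_2)$. □

**Proof of Theorem 3: necessity.** We may take $x=0$. Let the $\zeta_i$ be uniform on a closed ball $\mathcal B$, centered at the origin, on which $K\ge c$. In both examples below, $r=0$ and $R_n=0$ by symmetry, so (A3) holds. The density of $X_0$ is bounded below on $\mathcal B$ because $\mathbb P(\Lambda_0=1)>0$. The mixing rate is given by Lemma 3(a).

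Suppose that the first condition in (8) fails. Take

$$X_i=\Lambda_i^{-1/(2\rho)}\zeta_i,\qquad Y_i=\varepsilon_{j(i)}\Lambda_i^\beta,\qquad0\le\beta<(a-\theta)/s.$$

Given the intervals, the $X_i$ are independent, with densities at most $C\Lambda_i^\theta$. Condition (7) implies $a>2\theta$, so $\mathbb E\Lambda_0^{2\theta}<\infty$. Then (A1) follows from the Cauchy–Schwarz inequality. Assumption (A2) holds because $\mathbb E\Lambda_0^{\theta+\beta s}<\infty$.

Let $\phi_n(\ell,\zeta)=h^{-d}K(\ell^{-1/(2\rho)}\zeta/h)$. We have $\mathbb E\phi_n(\ell,\zeta_0)\le C\ell^\theta$ and $\mathbb EL_0^{1+\theta}<\infty$. For $\ell\ge\nu$ the argument of $K$ lies in $\mathcal B$, so $\ell\phi_n(\ell,\zeta_0)\ge cn$. Lemma 3(c) with $\ell_n=\nu$ gives

$$\mathbb E|\widehat r(0)|^p\ge c\nu^{\theta-a+p\beta}.$$

As $\beta\uparrow(a-\theta)/s$, this exponent tends to that of $e_1$, which exceeds $-p/2$. The rate therefore fails for some admissible $\beta$.

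Suppose that the second condition in (8) fails, and let $\theta'=d/(2\rho+d)$. At central sites take

$$X_i=\Lambda_i^{-1/(2\rho+d)}\zeta_i,\qquad Y_i=\varepsilon_{j(i)}\Lambda_i^\beta,\qquad0\le\beta<(a+1-\theta')/s.$$

At the other sites take $X_i=x_0+\zeta_i$ and $Y_i=0$, where $x_0+\mathcal B$ is disjoint from $\mathcal B$. Given the intervals, the density of $X_i$ on $\mathcal B$ is at most $C\chi_i\Lambda_i^{\theta'}$. Since $\mathbb EL_0^{\theta'+\beta s}<\infty$, Lemma 3(a) gives (A1) and (A2).

On the event of Lemma 3(b), the central site is the only one in $[1,n]$ with $K_i>0$. Hence $|\widehat r(0)|\ge(2n)^\beta$ on this event, and

$$\mathbb E|\widehat r(0)|^p\ge cn^{p\beta-a}.$$

Since $n^{1-\theta'}=\nu$, the quantity $n^{p\beta-a}$ equals $e_2$ at the limiting value $\beta=(a+1-\theta')/s$. The rate again fails for $\beta$ close enough to this value. □
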